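\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Grt}{\mathsf{Grt}}
\newcommand{\Site}{\mathsf{Site}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Sys}{\mathsf{Sys}}
\newcommand{\Kar}{\mathsf{Kar}}
\newcommand{\LC}{\mathsf{LC}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sG}{\mathsf{G}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
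\DeclareMathOperator{\Coker}{Coker}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\lra}{\longrightarrow}

\title{A presentation of the 2-category of Grothendieck categories by algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We present the $2$-category $\Grt$ of Grothendieck categories, colimit preserving functors and all natural transformations by means of an ordinary category of algebras with Gabriel topologies. A functor from this category to a bicategory, or to an $(\infty,2)$-category, extends to $\Grt$ if and only if it inverts three explicit families of homomorphisms and turns a fourth family of split pairs into adjunctions. The extension is unique, and none of the four conditions is redundant. We also strengthen the bilocalization theorem of Ramos Gonz\'alez to a symmetric monoidal localization of $(\infty,2)$-categories, and prove the monoidal bilocalization principle anticipated in her paper.
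\end{abstract}

\maketitle

\section{Introduction}

The Gabriel--Popescu theorem realizes every Grothendieck category as the category of sheaves on a linear site. The site can even be taken to have one object, so that it is an algebra with a Gabriel topology. We ask how much of the $2$-category of Grothendieck categories can be recovered from these algebras and their homomorphisms.

Fix a commutative ring $k$. We write $\Grt$ for the $2$-category whose objects are the $k$-linear Grothendieck categories, whose $1$-morphisms are the linear functors preserving colimits, and whose $2$-morphisms are all natural transformations. We write $\Site$ for the $2$-category of linear sites, continuous functors and natural transformations. Ramos Gonz\'alez \cite{RG} proved that the sheaf pseudofunctor $\Phi\colon\Site\to\Grt$ induces an equivalence
\[
\Site[\LC^{-1}]\simeq\Grt .
\]
The left side is Pronk's bicategory of fractions \cite{Pronk} at the LC morphisms, those to which the comparison lemma applies. In this theorem the $2$-morphisms of $\Grt$ are supplied by those of $\Site$, and the universal property concerns bicategorical targets. Its compatibility with the tensor product of \cite{LRS} is left open in \cite[\S7]{RG}.

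Our starting point has no $2$-morphisms. Let $\Alg$ be the ordinary category of $k$-algebras with a Gabriel topology and continuous, not necessarily unital, homomorphisms (Definition~\ref{def:alg}). Taking sheaves again gives a pseudofunctor $\Phi\colon\Alg\to\Grt$. If $G$ is a generator of a Grothendieck category, then $\End(G)$ with its Gabriel--Popescu topology is an object of $\Alg$. We call the following morphisms \emph{elementary}:
\begin{itemize}
\item[\textbf{E1}] the map $\eta_R$ from an object $R$ of $\Alg$ to its ring of quotients;
\item[\textbf{E2}] the corner embedding $\End(G)\to\End(G^{(I)})$ at an element of a set $I$;
\item[\textbf{E3}] the corner embedding $\End(G)\to\End(G\oplus\Coker\varphi)$, for $\varphi\in\End(G)$.
\end{itemize}
The algebra $T_2(R)$ of upper triangular $2\times2$ matrices over $R$ has a natural topology, and the upper left entry gives morphisms
\[
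R\xrightarrow{\ c_R\ }T_2(R)\xrightarrow{\ q_R\ }R,\qquad q_Rc_R=\id .
\]
The main theorem says that these data present $\Grt$, including its non-invertible $2$-morphisms.

\begin{theorem}[Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp}]\label{intro:main}
For every $(\infty,2)$-category $\cK$, and in particular for every bicategory, the restriction
\[
\Phi^*\colon\Fun(\Grt,\cK)\lra\Fun(\Alg,\cK)
\]
is fully faithful. A functor $P\colon\Alg\to\cK$ lies in its essential image if and only if
\begin{itemize}
\item[\textbf{(I)}] $P$ sends the morphisms \textup{\textbf{E1}}, \textup{\textbf{E2}} and \textup{\textbf{E3}} to equivalences, and
\item[\textbf{(T)}] $P(c_R)$ is left adjoint to $P(q_R)$ for every $R$.
\end{itemize}
If $k\neq0$, none of \textup{\textbf{E1}}, \textup{\textbf{E2}}, \textup{\textbf{E3}} and \textup{\textbf{(T)}} can be omitted.
\end{theorem}

One may ask to use unital homomorphisms only. Full faithfulness then fails, but a functor on $\Grt$ is still determined by its restriction, and we describe the restrictions that occur (Theorem~\ref{thm:unital}).

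Condition \textbf{(I)} alone presents the $(2,1)$-category $\Grt^{\le1}$ obtained by discarding the non-invertible $2$-morphisms. This is part of the next result, where $\Site_0$ is the ordinary category underlying $\Site$.

\begin{theorem}[Theorem~\ref{thm:loc}]\label{intro:loc}
The pseudofunctor $\Phi\colon\Site\to\Grt$ is a localization of $(\infty,2)$-categories at $\LC$. Moreover, $\Grt^{\le1}$ is the Dwyer--Kan localization of $\Site_0$ at $\LC$, and also of $\Alg$ at the elementary morphisms.
\end{theorem}

Restricting the first assertion to bicategorical targets gives the theorem of \cite{RG}. Our proof does not use a calculus of fractions.

The last result answers the question of \cite[\S7]{RG}. We understand monoidal structures in the homotopy coherent sense, as monoids over the operads $\EE_m$.

\begin{theorem}[Corollary~\ref{cor:day} and Theorem~\ref{thm:mon}]\label{intro:mon}
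The bilocalization of a monoidal bicategory at a class of $1$-morphisms stable under tensoring is monoidal in an essentially unique way, and likewise in the braided, sylleptic and symmetric cases. In particular, $\Grt$ has an essentially unique symmetric monoidal structure for which $\Phi\colon\Site\to\Grt$ is symmetric monoidal. The universal properties of Theorems~\ref{intro:main} and~\ref{intro:loc} hold for symmetric monoidal functors.
\end{theorem}

A monoidal structure on $\Grt$ is already available from the theory of locally presentable categories \cite{LRS}. The new points are the uniqueness and the universal property.

Other descriptions of sheaf categories through their sites are given by Di Liberti and Ramos Gonz\'alez \cite{DR}, via Gabriel--Ulmer duality, and by Caramello and Osmond \cite{CO}, via a double category of sites. The closest precedent for the last assertion of Theorem~\ref{intro:loc} is due to Meyer \cite{Meyer}: the bicategory of proper $C^*$-correspondences is the Dwyer--Kan localization of the category of $C^*$-algebras at the corner embeddings. Our localization criterion is a two-dimensional form of Hinich's Key Lemma \cite[1.3.6]{Hinich}.

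That adjunctions can determine all $2$-morphisms was shown for the simplex $2$-category by Abell\'an \cite{Abellan}. Proposition~\ref{prop:cells} is an analogue for $(\infty,2)$-categories with cotensors, with a different proof. It tests a universal property on hom functors, as do Cnossen, Lenz and Linskens \cite{CLL}. Uniqueness of enrichments of ordinary functors was studied by Power \cite{Power}. Monoidal localization is due to Day \cite{Day} for categories; for $(\infty,1)$-categories see \cite[\S4.1.7]{HA}.

The background is collected in \S\ref{sec:sites} and \S\ref{sec:loc}. In \S\ref{sec:marked} we replace sites by Grothendieck categories with chosen generators, and in \S\ref{sec:LC} we prove Theorem~\ref{intro:loc}. The non-invertible $2$-morphisms are recovered in \S\ref{sec:cells}, which leads to Theorem~\ref{intro:main} in \S\ref{sec:main}. Monoidal structures are treated in \S\ref{sec:mon}. In \S\ref{sec:var} we give the versions for exact functors, for topoi and for geometric morphisms.

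\section{Linear sites and algebra sites}\label{sec:sites}

Sites and index sets are small, and Grothendieck categories are large and locally small. We enlarge the universe when forming categories of these objects. Sites, algebras, Grothendieck categories and functors between them are $k$-linear, and modules are right modules.

Topologies on a small linear category $\fa$ correspond bijectively to replete reflective subcategories of $\Mod(\fa)$ with exact reflector \cite{BQ}. We may therefore specify a topology by its sheaves. We write $\#$ for sheafification and $u_\fa\colon\fa\to\Sh(\fa)$ for the sheafified Yoneda functor.

A functor $f\colon\fa\to\fb$ between sites is \emph{continuous} if restriction along $f$ preserves sheaves. The resulting functor $f_s\colon\Sh(\fb)\to\Sh(\fa)$ has a left adjoint $f^s=\Phi(f)$, and $f^su_\fa\cong u_\fb f$. We call $f$ a \emph{Morita equivalence} if $f^s$ is an equivalence.

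The functor $f$ is an \emph{LC morphism} \cite[Def.~3.4]{LRS} if every object of $\fb$ is covered by objects in the image of $f$, if $f$ is full and faithful locally for the topology of $\fa$, and if a family covers in $\fa$ exactly when its image covers in $\fb$. We use three known facts.

\begin{itemize}
\item[\textbf{(U)}] For $\cB\in\Grt$, composition with $u_\fa$ is an equivalence from $\Grt(\Sh(\fa),\cB)$ to the category of functors $v\colon\fa\to\cB$ such that $\cB(v-,N)$ is a sheaf for every $N\in\cB$.
\item[\textbf{(GP)}] Let $G=(G_a)_{a\in A}$ be a generating family of $\cA\in\Grt$. Let $\End(G)$ be the category with object set $A$ and hom modules $\cA(G_a,G_{a'})$, with the topology of epimorphic families. Then $N\mapsto\cA(G,N)$ is an equivalence $\cA\to\Sh(\End(G))$ \cite{GP,Lowen}. In particular $\End(G)$ is subcanonical.
\item[\textbf{(LC)}] Every LC morphism is a Morita equivalence, and every Morita equivalence with subcanonical target is an LC morphism \cite[Cor.~4.5]{Lowen}.
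\end{itemize}
Fact \textbf{(U)} holds because $\Mod(\fa)$ is the free linear cocompletion of $\fa$, and a left adjoint factors through a reflector exactly when its right adjoint lands in the reflective subcategory.

\begin{definition}\label{def:alg}
An \emph{algebra site} is a site with one object, that is, a unital $k$-algebra $R$, possibly zero, with a Gabriel topology. A \emph{morphism} $f\colon R\to S$ is a $k$-linear multiplicative map such that the $R$-module $Nf(1)$ is a sheaf for every sheaf $N$ over $S$. We denote the resulting category by $\Alg$, and its subcategory of unital morphisms by $\Alg^u$.
\end{definition}

The functor $f_s\colon N\mapsto Nf(1)$ has the left adjoint $f^s=\#(-\otimes_Rf(1)S)$. Since $(gf)_s=f_sg_s$, we obtain the pseudofunctor $\Phi\colon\Alg\to\Grt$. Morita equivalences in $\Alg$ are defined as before. We put $G_R=\#R$. The ring of quotients of $R$ is $\End(G_R)$, and $\eta_R\colon R\to\End(G_R)$ is the canonical map.

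The assignment $N\mapsto(Ne_{11}\xrightarrow{\cdot e_{12}}Ne_{22})$ identifies $\Mod(T_2(R))$ with the arrow category $\Mod(R)^{[1]}$. We give $T_2(R)$ the topology whose category of sheaves is $\Sh(R)^{[1]}$, and put $c_R(x)=xe_{11}$ and $q_R((x_{ij}))=x_{11}$.

Then $(c_R)_s$ is the source functor $\ev_0$, and $(q_R)_s$ is $M\mapsto(M\to0)$. Both preserve sheaves. Taking left adjoints gives
\begin{equation}\label{eq:T}
\Phi(c_R)\cong\delta,\qquad\Phi(q_R)\cong\ev_0,
\end{equation}
where $\delta\colon\Sh(R)\to\Sh(R)^{[1]}$ sends an object to its identity arrow. Note that $\delta\dashv\ev_0$.

\section{Localizations of $(\infty,2)$-categories}\label{sec:loc}

Let $\Cat_2$ be the $\infty$-category of $(\infty,2)$-categories, with mapping spaces $\Map$. It is cartesian closed, with internal hom $\Fun$, and equivalences in $\Fun(\cC,\cK)$ are detected objectwise. Bicategories form a full subcategory, on which $\Fun$ is the bicategory of pseudofunctors, pseudonatural transformations and modifications. The inclusion $\Cat_1\subseteq\Cat_2$ of the $(\infty,1)$-categories has a right adjoint $\cC\mapsto\cC^{\le1}$.

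We use the density of $\Delta$ in $\Cat_1$ and of $\Theta_2$ in $\Cat_2$ \cite{Rezk}. We also use the Yoneda lemma, and the existence of right Kan extensions of functors valued in $\Cat_1$ \cite{HinichY,AHM}.

Adjunctions are taken in the homotopy bicategory. We need the following standard observation.

\begin{remark}\label{rem:unit}
If $l\dashv r$ and $rl\simeq\id$ by any equivalence, then the unit is invertible. Indeed, transport the monad structure from $rl$ to $\id$. Its unit and multiplication become endomorphisms of $\id$ whose product is the identity, and endomorphisms of $\id$ commute.
\end{remark}

\begin{definition}
A functor $j\colon\cS\to\cC$ is a \emph{localization} at a class $W$ of $1$-morphisms if, for every $\cK$, it identifies $\Fun(\cC,\cK)$ with the full subcategory $\Fun_W(\cS,\cK)$ of functors inverting $W$. It is an \emph{epimorphism} if $\Map(\cC,\cK)\to\Map(\cS,\cK)$ is an inclusion of components for every $\cK$.
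\end{definition}

To recognize a localization it suffices to check the corresponding statement for mapping spaces, since $\cK$ may be replaced by $\Fun(\cT,\cK)$. For $(\infty,1)$-categories this is the Dwyer--Kan localization. Allowing only bicategories throughout gives the notion of \emph{bilocalization} used in \cite{Pronk,RG}.

\begin{lemma}\label{lem:refl}
Suppose that $\Psi\colon\cS\to\cC$ has a right adjoint $E$, with unit $\eta$ and invertible counit. Then $\Psi$ is a localization at the components of $\eta$.
\end{lemma}

\begin{proof}
The transformation $\Psi\eta$ is invertible. We have $E^*\Psi^*\simeq\id$ by the counit. On the functors that invert the components of $\eta$, we have $\Psi^*E^*\simeq\id$ by the unit.
\end{proof}

For $\pi\colon\cS\to\cC$ and $\sigma\colon\theta\to\cC$, let $\cL_\sigma$ be the fibre over $\sigma$ of the functor $\Fun(\theta,\cS)^{\le1}\to\Fun(\theta,\cC)^{\le1}$. This is the $\infty$-category of \emph{lifts} of $\sigma$.

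\begin{proposition}\label{prop:fibre}
Suppose that $\cL_\sigma$ is weakly contractible for all $\theta\in\Theta_2$ and all $\sigma\colon\theta\to\cC$. Then $\pi$ is a localization at the class $W$ of $1$-morphisms that it inverts. If $\cS$ and $\cC$ are $(\infty,1)$-categories, it suffices to consider $\theta=[n]$.
\end{proposition}

\begin{proof}
Put $\cS_m=\Fun([m],\cS)\times_{\Fun([m],\cC)}\cC$. This is the full subcategory of $\Fun([m],\cS)$ on the chains of morphisms in $W$, and $\cS_\bullet$ is a simplicial object over $\cC$.

The fibre of $\Map(\theta,\cS_m)\to\Map(\theta,\cC)$ over $\sigma$ is $\Map([m],\cL_\sigma)$. The colimit of these fibres over $m$ is the classifying space of $\cL_\sigma$, which is contractible. Hence $\Map(\theta,\cC)$ is the colimit of $\Map(\theta,\cS_\bullet)$ for every $\theta$. By density, $\cC$ is the colimit of $\cS_\bullet$. For $(\infty,1)$-categories we use $\Delta$ instead, and the fact that $\Cat_1\subseteq\Cat_2$ preserves colimits.

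Let $W_m$ be the class of morphisms inverted by $\cS_m\to\cC$. The limit cone from $\Map(\cC,\cK)$ to $\Map(\cS_\bullet,\cK)$ lands in the components $\Map_{W_m}(\cS_m,\cK)$ of functors inverting $W_m$. Therefore
\[
\Map(\cC,\cK)\simeq\lim_{[m]\in\Delta}\Map_{W_m}(\cS_m,\cK).
\]
The diagonal $d\colon\cS\to\cS_m$ satisfies $\ev_0d=\id$, and the natural transformation $d\,\ev_0\Rightarrow\id$ has components in $W_m$. So $d$ induces an equivalence $\Map_{W_m}(\cS_m,\cK)\to\Map_W(\cS,\cK)$. The cosimplicial space is thus constant, and its limit is $\Map_W(\cS,\cK)$.
\end{proof}

\section{The 2-category of marked Grothendieck categories}\label{sec:marked}

We treat three cases together. Let $\sS$ be $\Site$, $\Site_0$ or $\Alg$. Put $\sG=\Grt$ in the first case and $\sG=\Grt^{\le1}$ in the other two.

\begin{definition}
For $\cA\in\Grt$, the category $\Sys(\cA)$ of \emph{systems} is defined as follows.
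\begin{itemize}
\item For $\Site$ and $\Site_0$, a system is a family $G=(G_a)_{a\in A}$ of objects. A map $e\colon G\to H$ consists of a map $\phi$ of index sets and isomorphisms $e_a\colon G_a\to H_{\phi(a)}$. The sum $G+H$ is the disjoint union of the families.
\item For $\Alg$, a system is a single object. A map $e\colon G\to H$ is a \emph{split embedding}, that is, a pair of morphisms $i\colon G\to H$ and $r\colon H\to G$ with $ri=\id$. The sum $G+H$ is $G\oplus H$.
\end{itemize}
A \emph{marking} of $\cA$ is a system that generates $\cA$.
\end{definition}

In each case the sum is a functor, with natural maps $G\to G+H\leftarrow H$. Colimit preserving functors act on systems and preserve this structure up to canonical isomorphism. The sum of a marking and any system is a marking.

Let $\sM$ be the following $2$-category. Its objects are the marked categories $(\cA,G)$. A $1$-morphism $(F,e)\colon(\cA,G)\to(\cB,H)$ consists of $F\in\Grt(\cA,\cB)$ and a map of systems $e\colon FG\to H$. For $\sS=\Site$, a $2$-morphism $(F,e)\Rightarrow(F',e')$ is any natural transformation $\alpha\colon F\Rightarrow F'$. In the other two cases it is a natural isomorphism $\alpha$ with $e'\alpha_G=e$. Let $\pi\colon\sM\to\sG$ be the forgetful functor.

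There is a $2$-functor $E\colon\sM\to\sS$ with $E(\cA,G)=\End(G)$. It sends $(F,e)$ to
\[
x\longmapsto e_{a'}F(x)e_a^{-1}\quad(x\colon G_a\to G_{a'}),\qquad\text{respectively}\qquad x\longmapsto iF(x)r .
\]
It sends $\alpha$ to the transformation with components $e'_a\alpha_{G_a}e_a^{-1}$ in the first case, and to an identity otherwise. The morphism $E(F,e)$ is continuous. Indeed, it restricts the sheaf $\cB(H,N)$ to $\cB(FG,N)\cong\cA(G,F^\rho N)$, where $F^\rho$ is right adjoint to $F$.

\begin{proposition}\label{prop:marked}
The $2$-functor $E$ has a left biadjoint $\Psi$, with $\pi\Psi\simeq\Phi$. The counit is an equivalence, and each unit $\eta_\fa$ is a Morita equivalence with subcanonical target.
\end{proposition}

\begin{proof}
Let $\Psi\fa$ be $\Sh(\fa)$ marked by the sheafified representables, and let $\eta_\fa\colon\fa\to E\Psi\fa$ be induced by $u_\fa$. It is continuous by \textbf{(U)} and \textbf{(GP)}. We show that
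\begin{equation}\label{eq:adj}
\sM(\Psi\fa,(\cB,H))\lra\sS(\fa,\End(H)),\qquad(F,e)\longmapsto E(F,e)\,\eta_\fa,
\end{equation}
is an equivalence.

Let $\sS=\Site$. By \textbf{(GP)}, a continuous functor $\fa\to\End(H)$ is a map $\phi$ on objects together with a functor $v\colon\fa\to\cB$ as in \textbf{(U)} such that $v(a)=H_{\phi(a)}$. Natural transformations are those between the functors $v$. So \textbf{(U)} shows that \eqref{eq:adj} is surjective on objects and fully faithful. The case of $\Site_0$ follows by keeping only the $2$-morphisms that are sent to identities.

Let $\sS=\Alg$, and let $f\colon R\to\End(H)$ be linear and multiplicative. Split the idempotent $f(1)$ as $ir$, through an object $X$. This splitting is unique up to unique isomorphism. Giving $f$ amounts to giving the split embedding $(i,r)\colon X\to H$ and the unital action $x\mapsto rf(x)i$ of $R$ on $X$. We have $\cB(X,N)\cong\cB(H,N)f(1)$. Hence $f$ is continuous exactly when the action satisfies the condition in \textbf{(U)}. It then comes from a functor $F$ with an $R$-linear isomorphism $FG_R\cong X$, unique up to unique isomorphism. So \eqref{eq:adj} is an equivalence here too.

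The biuniversal arrows $\eta_\fa$ make $\Psi$ a left biadjoint. The functor $F$ underlying $\Psi(f)$ is characterized by $Fu_\fa\cong u_\fb f$, respectively by $FG_R\cong\#(f(1)S)$. This is the characterization of $f^s$, so $\pi\Psi\simeq\Phi$.

The counit at $(\cB,H)$ consists of the equivalence of \textbf{(GP)} and an isomorphism of systems, so it is an equivalence. By the triangle identity, $\Psi\eta_\fa$ is an equivalence as well.
\end{proof}

\section{Localization with respect to LC and elementary morphisms}\label{sec:LC}

This section proves Theorem~\ref{intro:loc}.

\begin{theorem}\label{thm:loc}
The following functors are localizations:
\begin{enumerate}
\item $\Phi\colon\Site\to\Grt$, at $\LC$;
\item $\Phi\colon\Site_0\to\Grt^{\le1}$, at $\LC$;
\item $\Phi\colon\Alg\to\Grt^{\le1}$, at the elementary morphisms.
\end{enumerate}
\end{theorem}

We first localize at all Morita equivalences, and then reduce the class.

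\begin{lemma}\label{lem:morita}
In each of the three cases, $\Phi\colon\sS\to\sG$ is a localization at the Morita equivalences.
\end{lemma}

\begin{proof}
We check the hypothesis of Proposition~\ref{prop:fibre} for $\pi\colon\sM\to\sG$.

Let $\sS=\Site$. On hom categories, $\pi$ is fully faithful. Its essential image consists of the functors $F$ that send each member of $G$ to a member of $H$, up to isomorphism. So for $\sigma\colon\theta\to\Grt$, the category $\cL_\sigma$ is equivalent to a preordered set. An element is a choice of markings of the categories $\sigma(t)$, $t\in\theta$, preserved in this sense by all $1$-morphisms of $\theta$. The order is inclusion up to isomorphism.

To obtain an element, choose generators $U_t$ of the $\sigma(t)$, and mark $\sigma(t')$ by the objects $\sigma(x)U_t$ for all $x\colon t\to t'$. Any two elements have their sum as an upper bound. Thus $\cL_\sigma$ is filtered, and hence weakly contractible.

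In the other two cases, $\sM$ is a full subcategory of the Grothendieck construction of $\cA\mapsto\Sys(\cA)$ over $\Grt^{\le1}$. For a chain
\[
\sigma=(\cA_0\xrightarrow{F_1}\cA_1\to\cdots\xrightarrow{F_n}\cA_n),
\]
the category $\cL_\sigma$ therefore has the following description. An object $G$ consists of markings $G^t$ of $\cA_t$ and maps of systems $F_tG^{t-1}\to G^t$. A morphism consists of maps of systems $G^t\to G'^t$ commuting with these.

There is an object $H$: choose markings $U^t$, and put $H^0=U^0$ and $H^t=F_tH^{t-1}+U^t$. The levelwise sum is an endofunctor $G\mapsto G+H$ of $\cL_\sigma$, and there are natural transformations
\[
G\lra G+H\longleftarrow H .
\]
So the identity of $\cL_\sigma$ is homotopic to a constant map, and $\cL_\sigma$ is weakly contractible.

Thus $\pi$ is a localization at the morphisms $(F,e)$ with $F$ an equivalence. By Lemma~\ref{lem:refl} and Proposition~\ref{prop:marked}, $\Psi$ is a localization at the units $\eta_\fa$. Hence $\Phi^*=\Psi^*\pi^*$ is fully faithful. If $P$ inverts the Morita equivalences, then $P\simeq PE\Psi$. Moreover $PE$ factors through $\pi$, because $\Phi E\simeq\pi$.
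\end{proof}

\begin{lemma}\label{lem:elem}
A functor on $\Alg$ that inverts the elementary morphisms inverts all Morita equivalences.
\end{lemma}

\begin{proof}
Let $P$ be such a functor. Call $E(\id,e)$ a \emph{corner} if $e$ is a split embedding between generators of the same category. Up to isomorphism, a corner $c$ comes from an inclusion $G\to G\oplus X$.

For a large enough infinite set $I$, there is an epimorphism $G^{(I)}\to X$ whose kernel is a quotient of $G^{(I)}$. So $X$ is the cokernel of an endomorphism of $G^{(I)}$. The two composites
\[
G\to G\oplus X\to G^{(I)}\oplus X\qquad\text{and}\qquad G\to G^{(I)}\to G^{(I)}\oplus X
\]
are equal. The second induces a morphism \textbf{E2} followed by a morphism \textbf{E3}. Hence there is a corner $d$ with $P(dc)$ invertible. Applying this to $d$ gives a corner $d'$ with $P(d'd)$ invertible. Then $P(d)$ has inverses on both sides, so $P(d)$ and $P(c)$ are invertible.

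Now let $f\colon R\to S$ be a Morita equivalence, and write $\Psi(f)=(f^s,e)$. Then $f^sG_R$ is a generator and $\Psi(f)=(\id,e)\circ(f^s,\id)$. So $E\Psi(f)$ is an isomorphism followed by a corner. The equality $\eta_Sf=E\Psi(f)\,\eta_R$ shows that $P(f)$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
LC morphisms and elementary morphisms are Morita equivalences. So (3) follows from Lemmas~\ref{lem:morita} and~\ref{lem:elem}. If $f\colon\fa\to\fb$ is a Morita equivalence of sites, then $\eta_\fb$ and $\eta_\fb f$ are LC morphisms by \textbf{(LC)}. A functor inverting $\LC$ therefore inverts $f$, and Lemma~\ref{lem:morita} gives (1) and (2).
\end{proof}

The topologies can even be removed from the objects. Every algebra $R$ has a \emph{Lambek topology}, whose torsion modules are those with no nonzero map to the injective hull $\widehat R$ of $R$; see \cite[Ch.~VI]{Stenstrom}.

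\begin{corollary}
Let $\Alg_L\subseteq\Alg$ be the full subcategory of algebras with their Lambek topologies. Then $\Alg_L\to\Grt^{\le1}$ is a localization at the Morita equivalences.
\end{corollary}

\begin{proof}
Call a generator \emph{large} if its injective hull is a cogenerator. If an algebra site $R$ is torsion free, then $\widehat R$ is a sheaf and is the injective hull of $G_R$ in $\Sh(R)$. Also $\Hom(M,\widehat R)=\Hom(\#M,\widehat R)$ for every module $M$. So $R$ lies in $\Alg_L$ exactly when it is torsion free and $G_R$ is large.

Hence $\Psi$ and $E$ restrict to $\Alg_L$ and the categories marked by large generators. Large generators exist, and remain large after adding any object. The proof of Lemma~\ref{lem:morita} therefore applies.
\end{proof}

\section{Recovering the 2-morphisms}\label{sec:cells}

Let $\cC$ be an $(\infty,2)$-category with cotensors by nonempty finite posets $J$. This means that there are objects $X^J$ with $\cC(Y,X^J)\simeq\Fun(J,\cC(Y,X))$, naturally in $Y$. The diagonal $\delta_X\colon X\to X^{[1]}$ is then left adjoint to $\ev_0$. Let $j\colon\cC^{\le1}\to\cC$ be the inclusion.

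\begin{proposition}\label{prop:cells}
For every $\cK$, the functor $j^*\colon\Fun(\cC,\cK)\to\Fun(\cC^{\le1},\cK)$ is fully faithful. Its essential image consists of the functors $P$ such that $P(\delta_X)$ is left adjoint to $P(\ev_0)$ for every $X$.
\end{proposition}

We reverse the $1$-morphisms in $\cC$ and $\cK$. For the rest of this section, $\cC$ thus has tensors $X\otimes J$. Write $i_0,i_1\colon X\to X\otimes[1]$ for the inclusions and $p\colon X\otimes[1]\to X$ for the projection. The condition becomes $P(i_0)\dashv P(p)$, and we call such a functor $P$ \emph{admissible}. The restriction of a functor on $\cC$ is admissible, since $i_0\dashv p$ in $\cC$.

\begin{lemma}\label{lem:maps}
Let $P\colon\cC^{\le1}\to\Cat_1$ be admissible, let $X\in\cC$, and put $Q^n=P(X\otimes[n])$. For $a\in[n]$ let $a_*\colon Q^0\to Q^n$ be the induced functor. For $a\le b$ and $x,y\in Q^0$, the projection $Q^n\to Q^0$ induces an equivalence
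\[
\Map_{Q^n}(a_*x,b_*y)\lra\Map_{Q^0}(x,y).
\]
\end{lemma}

\begin{proof}
We omit $P$ from the notation for functors, and begin with $n=1$. Since $pi_0=\id$, the unit of $i_0\dashv p$ is invertible by Remark~\ref{rem:unit}. Consequently
\begin{equation}\label{eq:coloc}
p\colon\Map(i_0x,z)\lra\Map(x,pz)\quad\text{is an equivalence for all $x$ and $z$.}
\end{equation}
This settles the case $a=0$. Whiskering the counit with $i_1$ gives $\lambda\colon i_0\Rightarrow i_1$ with $p\lambda$ invertible.

For $a=b=1$, put $X'=X\otimes[1]$, and let $i_0',i_1',p',\lambda'$ be the corresponding data for $X'$. Here $X'\otimes[1]=X\otimes([1]\times[1])$, and $p'$ forgets the second coordinate. Let $m\colon X'\otimes[1]\to X'$ be induced by $\max$, and let $h\colon X'\to X'\otimes[1]$ be induced by $t\mapsto(1,t)$. Then
\[
mi_0'=\id,\qquad mi_1'=i_1p,\qquad hi_0=i_0'i_1,\qquad hi_1=i_1'i_1,\qquad p'h=mh=i_1p .
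\]
Thus $m\lambda'$ is a natural transformation $\id\Rightarrow i_1p$. We claim that it is invertible at each object $i_1x$.

The morphisms $\lambda'_{i_1x}$ and $h(\lambda_x)$ both go from $i_0'i_1x$ to $i_1'i_1x$, and $p'$ inverts both. By \eqref{eq:coloc} for $X'$, they differ by an automorphism of their source. Since $mh(\lambda_x)=i_1p(\lambda_x)$ is invertible, so is $m(\lambda'_{i_1x})$. This proves the claim. It follows that $i_1$ and $p$ are inverse equivalences between $Q^0$ and the full subcategory of $Q^1$ on the objects $i_1x$. This finishes the case $n=1$.

Apply this case successively to the objects $X\otimes[1]^l$. We obtain the analogous statement for any two vertices $a\le b$ of the cube $[1]^n$. Finally, $[n]$ is a retract of $[1]^n$, so the map in the lemma is a retract of an equivalence.
\end{proof}

\begin{lemma}\label{lem:yoneda}
If $P\colon\cC^{\le1}\to\Cat_1$ is admissible, then evaluation at $\id_X$ is an equivalence from the space $\Map(j^*\cC(X,-),P)$ of natural transformations to the core $P(X)^\simeq$.
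\end{lemma}

\begin{proof}
Embed $\Cat_1$ fully into simplicial spaces. In degree $n$, the functor $j^*\cC(X,-)$ is corepresented on $\cC^{\le1}$ by $X\otimes[n]$. The end formula for natural transformations \cite[Prop.~5.1]{GHN} and the Yoneda lemma give
\[
\Map(j^*\cC(X,-),P)\simeq\int_{[n]\in\Delta}\Map([n],Q^n)\simeq\Map_{\Fun(\Delta,\Cat_1)}([\bullet],Q^\bullet).
\]
Evaluation at $\id_X$ corresponds to taking the component in degree $0$.

Let $Z^n\subseteq Q^n\times[n]$ be the full subcategory on the objects equivalent to some $(a_*x,a)$. These form a cosimplicial subobject. The projection $Z^n\to Q^0\times[n]$ is natural in $[n]$ and essentially surjective. It is fully faithful: for $a\le b$ this is Lemma~\ref{lem:maps}, and for $a>b$ both mapping spaces are empty.

A cosimplicial map $s\colon[\bullet]\to Q^\bullet$ sends $a\in[n]$ to $a_*s^0(0)$, so its graph lies in $Z^\bullet$. The space of such maps is therefore the space of sections of $Z^\bullet\simeq Q^0\times[\bullet]$ over $[\bullet]$. This is the space of maps from $[\bullet]$ to the constant diagram $Q^0$. As $[0]$ is terminal in $\Delta$, it is $\Map([0],Q^0)=P(X)^\simeq$.
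\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cells}]
First let $\cK$ be the $(\infty,2)$-category $\Cat_1$. Then $j^*$ has a right adjoint $j_*$ on underlying $(\infty,1)$-categories. For $T\in\Cat_1$, the Yoneda lemma gives
\[
\Map(T,j_*P(X))\simeq\Map(T\times\cC(X,-),j_*P)\simeq\Map\bigl(j^*\cC(X,-),\Fun(T,P-)\bigr).
\]
The counit $j^*j_*P\to P$ corresponds to evaluation at $\id_X$. If $P$ is admissible, so is $\Fun(T,P-)$. By Lemma~\ref{lem:yoneda}, the counit is then invertible. Hence every admissible functor is in the image of $j^*$.

For a functor $P'$ on $\cC$, the restriction $j^*P'$ is admissible. By the triangle identity, $j^*$ therefore inverts the unit $P'\to j_*j^*P'$. Since $j$ is surjective on objects, the unit is itself invertible. So $j^*$ is an equivalence on mapping spaces. It commutes with $T\times-$, so it is also an equivalence on hom categories.

For general $\cK$, embed $\cK$ fully in $\widehat\cK=\Fun(\cK^\op,\Cat_1)$. We have
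\[
\Fun(\cC,\widehat\cK)\simeq\Fun(\cK^\op,\Fun(\cC,\Cat_1)),
\]
and similarly for $\cC^{\le1}$. The first case shows that $j^*$ is fully faithful for the target $\widehat\cK$, hence also for $\cK$. If $P\colon\cC^{\le1}\to\cK$ is admissible, then so is $\cK(K,P-)$ for each $K\in\cK$. Thus $P$ extends to a functor $\cC\to\widehat\cK$. The extension lands in $\cK$, since $j$ is surjective on objects.
\end{proof}

\section{The 2-category of Grothendieck categories as generated by algebras}\label{sec:main}

We now prove the main theorem, together with its counterpart for sites. A \emph{coreflection} of sites is a pair of continuous functors $l\dashv r$ with $rl=\id$.

\begin{theorem}\label{thm:main}
Let $\cK$ be an $(\infty,2)$-category.
\begin{enumerate}
\item The functor $\Fun(\Grt,\cK)\to\Fun(\Alg,\cK)$ is fully faithful. Its essential image consists of the functors satisfying \textup{\textbf{(I)}} and \textup{\textbf{(T)}}.
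\item The functor $\Fun(\Grt,\cK)\to\Fun(\Site_0,\cK)$ is fully faithful. Its essential image consists of the functors $P$ that invert $\LC$ and satisfy $P(l)\dashv P(r)$ for every coreflection.
\end{enumerate}
\end{theorem}

\begin{proof}
The $2$-category $\Grt$ has cotensors $\cA^J=\Fun(J,\cA)$. Both restrictions factor through $\Fun(\Grt^{\le1},\cK)$, and are fully faithful by Proposition~\ref{prop:cells} and Theorem~\ref{thm:loc}. The stated conditions are necessary, since functors on $\Grt$ preserve equivalences and adjunctions.

Conversely, a functor satisfying the conditions descends to $P'\colon\Grt^{\le1}\to\cK$ by Theorem~\ref{thm:loc}. It remains to show that $P'(\delta_\cA)\dashv P'(\ev_0)$ for each $\cA$.

In (1), write $\cA\simeq\Sh(R)$ and use \eqref{eq:T}. In (2), choose a small generating full subcategory $\fa\subseteq\cA$ containing $0$. Then $\fa^{[1]}$ generates $\cA^{[1]}$, because it contains the arrows $\id_A$ and $0\to A$ for $A\in\fa$. Give both subcategories the topology of \textbf{(GP)}. The functors $\delta_\cA$ and $\ev_0$ restrict to a coreflection between them, which $\Phi$ sends back to $\delta_\cA$ and $\ev_0$.
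\end{proof}

\begin{proposition}\label{prop:sharp}
Let $k\ne0$. For each of the four conditions \textup{\textbf{E1}}, \textup{\textbf{E2}}, \textup{\textbf{E3}} and \textup{\textbf{(T)}}, there is a pseudofunctor from $\Alg$ to a $2$-category that violates it and satisfies the other three.
\end{proposition}

\begin{proof}
\textbf{E1.} Let $P(R)$ be the poset of two-sided ideals contained in $\ker\eta_R$. Let $P(f)$ send an ideal to the ideal generated by its image. This is a functor to the $2$-category of posets, by naturality of $\eta$. It sends each $\End(G)$ to a point, so it inverts \textbf{E2} and \textbf{E3}.

For ideals $I\subseteq R$ and $J\subseteq T_2(R)$, we have $c_R(I)\subseteq J$ if and only if $I\subseteq q_R(J)$, because $c_Rq_R(y)=e_{11}ye_{11}$. So \textbf{(T)} holds. If $k$ has the topology in which all ideals cover, then $\eta_k$ is the map $k\to0$, which $P$ does not invert.

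\textbf{E2.} Let $P(R)\subseteq\Sh(R)$ be the closure of $G_R$ under finite colimits. It is closed under retracts, which are cokernels of idempotents. Since $f^sG_R$ is a retract of $G_S$, these categories form a full subfunctor of $\Phi$. Hence \textbf{(T)} holds. Clearly $P$ inverts \textbf{E1} and \textbf{E3}. It does not invert \textbf{E2} for $G=k$ in $\Mod(k)$ and $I$ infinite, since $k^{(I)}$ is not finitely presented.

\textbf{E3.} Use instead the closure of $G_R$ under coproducts and retracts. This functor satisfies \textbf{(T)} and inverts \textbf{E1} and \textbf{E2}. It does not invert \textbf{E3} for $G=k[x]$ in $\Mod(k[x])$ and $\varphi=x$, since $k[x]/(x)$ is not projective.

\textbf{(T).} Take $\Phi\colon\Alg\to\Grt^{\le1}$. An adjunction in a $(2,1)$-category is an equivalence, but $\delta_\cA$ is not an equivalence for $\cA\ne0$.
\end{proof}

We turn to unital homomorphisms. Let $R^+=R\times k$, with the topology whose category of sheaves is $\Sh(R)\times\Mod(k)$. For $f\colon R\to S$ in $\Alg$, put
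\[
f^+(x,\mu)=\bigl(f(x)+\mu(1-f(1)),\ \mu\bigr).
\]
This map is unital and multiplicative. It restricts a sheaf $(N,M)$ to the sheaf $(Nf(1),\,N(1-f(1))\oplus M)$. We obtain a functor $(-)^+\colon\Alg\to\Alg^u$.

The inclusion $\iota_R\colon R\to R^+$ is natural on $\Alg$, and the projection $\varepsilon_R\colon R^+\to R$ is natural on $\Alg^u$. Direct computation gives
\begin{equation}\label{eq:plus}
\varepsilon_R\iota_R=\id_R,\qquad\varepsilon_{R^+}(\iota_R)^+=\id_{R^+}.
\end{equation}
Moreover $\Phi(\iota_R)$ is $N\mapsto(N,0)$, which is left adjoint to the projection $\Phi(\varepsilon_R)$.

\begin{theorem}\label{thm:unital}
The functor $\Phi\colon\Alg^u\to\Grt$ is an epimorphism. A functor $P\colon\Alg^u\to\cK$ extends to $\Grt$ if and only if
\begin{enumerate}
\item each $P(\varepsilon_R)$ has a left adjoint $\ell_R$ with invertible unit;
\item $P(f^+)\ell_R$ factors through $\ell_S$ for every $f\colon R\to S$ in $\Alg$;
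\item the morphisms $\widetilde P(f)=P(\varepsilon_Sf^+)\ell_R$ satisfy \textup{\textbf{(I)}} and \textup{\textbf{(T)}}.
\end{enumerate}
If $k\ne0$, the restriction $\Fun(\Grt,\cK)\to\Fun(\Alg^u,\cK)$ is not fully faithful in general.
\end{theorem}

\begin{proof}
Let $\mathcal X\subseteq\Map(\Alg,\cK)$ consist of the functors $Q$ with $Q(\iota_R)\dashv Q(\varepsilon_R)$ for all $R$. It contains the restrictions of all functors on $\Grt$. Let $\mathcal Y\subseteq\Map(\Alg^u,\cK)$ be defined by (1) and (2). Restriction maps $\mathcal X$ to $\mathcal Y$, by Remark~\ref{rem:unit}, \eqref{eq:plus} and naturality of $\iota$. We construct an inverse.

Let $P\in\mathcal Y$. The morphism $\ell_R$ is representably fully faithful, so it is a monomorphism in $\cK^{\le1}$. By uniqueness of adjoints, the subobject of $P(R^+)$ that it defines depends only on $P(\varepsilon_R)$. By (2), these subobjects form a subfunctor $\widetilde P$ of $P((-)^+)\colon\Alg\to\cK^{\le1}$. A subfunctor is determined by its values, so this construction is natural in $P$.

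On $\Alg^u$, the composite $\widetilde P\to P((-)^+)\xrightarrow{P\varepsilon}P$ is an equivalence by (1). Under it, $\widetilde P(f)$ is given by the formula in (3). By \eqref{eq:plus} we get $\widetilde P(\iota_R)\simeq\ell_R$, so $\widetilde P\in\mathcal X$. Conversely, if $P$ is the restriction of $Q\in\mathcal X$, then $Q\iota$ identifies $Q$ with $\widetilde P$, naturally in $Q$. Hence $\mathcal X\simeq\mathcal Y$, and the first two assertions follow from Theorem~\ref{thm:main}.

For the last one, let $\cK$ be the $2$-category of large categories. The objects $G_R$ define a transformation on $\Alg^u$ from the terminal functor to $\Phi$. On $\Grt$, the components of such a transformation would be preserved by the zero functors, and hence be zero. So this transformation does not extend.
\end{proof}

\section{Monoidal localization}\label{sec:mon}

For $1\le m\le\infty$, an \emph{$\EE_m$-monoidal} $(\infty,2)$-category is an $\EE_m$-monoid in $\Cat_2$, that is, a functor $\EE_m^\otimes\to\Cat_2$ satisfying the Segal condition \cite[\S2.4.2]{HA}. For bicategories, we take the cases $m=1,2,3,\infty$ as the definitions of monoidal, braided, sylleptic and symmetric bicategories. We do not translate them into lists of coherence axioms.

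Monoidal functors are maps of monoids. They form an $(\infty,2)$-category $\Fun^\otimes(\cS,\cK)$, which represents $\cT\mapsto\Map_{\EE_m}(\cS,\Fun(\cT,\cK))$.

Proposition~\ref{prop:monepi} and Corollary~\ref{cor:day} hold both in $\Cat_2$ and in its full subcategory of bicategories, since their proofs use only cartesian closedness.

\begin{proposition}\label{prop:monepi}
Let $j\colon\cS\to\cC$ be an epimorphism, with $\cS$ an $\EE_m$-monoid. Suppose that $j\circ\otimes\colon\cS\times\cS\to\cC$ factors through $j\times j$. Then the space of compatible $\EE_m$-monoidal structures on $\cC$ and on $j$ is contractible. Moreover, for every $\EE_m$-monoid $\cK$,
\[
\Fun^\otimes(\cC,\cK)\simeq\Fun^\otimes(\cS,\cK)\times_{\Fun(\cS,\cK)}\Fun(\cC,\cK).
\]
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the full subcategory of the arrow category on the epimorphisms. It is closed under finite products, since $\Map(\cC\times\cT,\cK)\simeq\Map(\cC,\Fun(\cT,\cK))$ and epimorphisms compose. The source functor $s$ on $\mathcal E$ preserves products. It is also faithful, in the sense that it induces inclusions of components on mapping spaces.

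Along a faithful functor, a diagram with prescribed lifts of its objects has at most one lift, and it has one exactly when each of its arrows lifts. Likewise, a natural transformation between lifted diagrams has at most one lift, and it has one exactly when each component lifts.

The structures in question are the lifts along $s$ of the monoid $\cS$ that send $\langle n\rangle$ to $j^n$. Up to homotopy, each arrow of $\EE_m^\otimes$ acts by a composite of products of projections, permutations, units and binary tensor products. All of these lift, the last by hypothesis. This proves the first assertion.

Monoidal functors $\cC\to\cK$ are the same as maps of monoids $j\to\id_\cK$ in $\mathcal E$. A monoidal functor $P\colon\cS\to\cK$ has components $P^n$, and these all lift exactly when $P$ factors through $j$. This proves the formula on cores. Replacing $\cK$ by $\Fun(\cT,\cK)$ gives it in general.
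\end{proof}

\begin{corollary}\label{cor:day}
Let $\cS$ be $\EE_m$-monoidal, and let $W$ be a class of $1$-morphisms stable under tensoring with objects on either side. Let $j\colon\cS\to\cC$ be a localization, or a bilocalization, at $W$. Then $\cC$ has an essentially unique $\EE_m$-monoidal structure making $j$ monoidal. Composition with $j$ identifies $\Fun^\otimes(\cC,\cK)$ with the monoidal functors on $\cS$ that invert $W$.
\end{corollary}

\begin{proof}
The functor $\cS\to\Fun(\cS,\cC)$ given by $X\mapsto j(X\otimes-)$ lands in $\Fun_W(\cS,\cC)\simeq\Fun(\cC,\cC)$, and it inverts $W$. It therefore factors through $j$. So $j\circ\otimes$ factors through $j\times j$, and Proposition~\ref{prop:monepi} applies.
\end{proof}

The tensor product site $\fa\boxtimes\fb$ is the category $\fa\otimes_k\fb$, with the topology whose sheaves are the modules that are sheaves in each variable separately \cite[\S2]{LRS}. By this description, tensor products of continuous morphisms are continuous, and so are the usual associativity, unit and symmetry isomorphisms. The same holds for non-unital morphisms, since direct summands of sheaves are sheaves. Thus $\Site$, $\Site_0$ and $\Alg$ are symmetric monoidal. The class $\LC$ is stable under $\boxtimes$ by \cite[Prop.~3.14]{LRS}.

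\begin{theorem}\label{thm:mon}
There is an essentially unique symmetric monoidal structure on $\Grt$ making $\Phi\colon\Site\to\Grt$ symmetric monoidal. It is also the essentially unique one making $\Phi\colon\Alg\to\Grt$ symmetric monoidal. For every symmetric monoidal $(\infty,2)$-category $\cK$, restriction identifies $\Fun^\otimes(\Grt,\cK)$ with the full subcategory
\begin{enumerate}
\item of $\Fun^\otimes(\Site,\cK)$ on the functors inverting $\LC$;
\item of $\Fun^\otimes(\Alg,\cK)$ on the functors $P$ that satisfy \textup{\textbf{(I)}} and the single condition $P(c_k)\dashv P(q_k)$, where $k$ has the trivial topology.
\end{enumerate}
The localizations \textup{(2)} and \textup{(3)} of Theorem~\ref{thm:loc} are symmetric monoidal localizations as well.
\end{theorem}

\begin{proof}
The first assertion and (1) follow from Theorem~\ref{thm:loc} and Corollary~\ref{cor:day}.

For an algebra site $R$, let $\Kar(R)$ be the category whose objects are the idempotents of $R$, with $\Hom(e,e')=e'Re$. The assignment $N\mapsto(e\mapsto Ne)$ is an equivalence $\Mod(R)\simeq\Mod(\Kar(R))$, along which we transport the topology. This defines a functor $\Kar\colon\Alg\to\Site_0$ with $\Phi\circ\Kar\simeq\Phi$.

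The functor $\Kar$ is lax symmetric monoidal. Its structure maps are $k\to\Kar(k)$, which picks the idempotent $1$, and
\[
\Kar(R)\boxtimes\Kar(S)\lra\Kar(R\boxtimes S),\qquad(e,e')\longmapsto e\otimes e'.
\]
These maps are Morita equivalences. For the second, modules on either side are $R\otimes S$-modules, and sheaves on either side are those that are sheaves over both $R$ and $S$. Hence the lax symmetric monoidal functor $\Phi\circ\Kar\colon\Alg\to\Grt^{\le1}$ has invertible structure maps. So $\Phi\colon\Alg\to\Grt$ is symmetric monoidal.

This functor is an epimorphism by Theorem~\ref{thm:main}. Proposition~\ref{prop:monepi} now gives the second uniqueness assertion, and (2) with the full condition \textbf{(T)}. We have $c_R=c_k\boxtimes R$ and $q_R=q_k\boxtimes R$, and $-\otimes P(R)$ preserves adjunctions. So the case $R=k$ implies \textbf{(T)}.

The last assertion is Proposition~\ref{prop:monepi} applied to the symmetric monoidal functors from $\Site_0$ and $\Alg$ to $\Grt^{\le1}$.
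\end{proof}

By construction $\Sh(\fa)\boxtimes\Sh(\fb)\simeq\Sh(\fa\boxtimes\fb)$. So the tensor product of this structure is that of \cite{LRS}.

\section{Exact functors and topoi}\label{sec:var}

Let $\Grt_\flat\subseteq\Grt$ be the locally full subcategory of exact functors. Call a continuous morphism $f$ \emph{flat} if $f^s$ is left exact.

\begin{theorem}
Theorems~\ref{thm:loc} and~\ref{thm:main} hold for $\Grt_\flat$ and flat morphisms. Their assertions about $\Site$ and $\Site_0$ also hold for ordinary Grothendieck sites and topoi, in two forms:
\begin{enumerate}
\item for continuous functors of sites and colimit preserving functors of topoi;
\item for flat continuous functors of sites and inverse image functors of topoi.
\end{enumerate}
\end{theorem}

\begin{proof}
In the flat case, keep in $\sM$ only the $1$-morphisms $(F,e)$ with $F$ exact. Since $\pi\Psi\simeq\Phi$ and $\Phi E\simeq\pi$, the biadjunction of Proposition~\ref{prop:marked} restricts. The categories $\cL_\sigma$, for $\sigma$ in $\Grt_\flat$, do not change. All Morita equivalences are flat, so the proof of Theorem~\ref{thm:loc} applies.

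Limits and colimits in $\cA^J$ are computed pointwise. So $\cA^J$ is also a cotensor in $\Grt_\flat$, and $\delta_\cA$ and $\ev_0$ are exact. The proof of Theorem~\ref{thm:main} therefore applies as well.

The arguments for $\Site$ and $\Site_0$ use only \textbf{(U)}, \textbf{(GP)}, \textbf{(LC)}, disjoint unions of generating families and the cotensors $\cA^J$. For topoi, \textbf{(U)} has the same proof, and \textbf{(GP)} is part of Giraud's theorem \cite[Exp.~IV, \S1]{SGA4}. The first half of \textbf{(LC)} is the comparison lemma \cite[Tag 03A0]{Stacks}. The second half holds because $u_\fa$ is locally full and locally faithful, its values generate, and a family covers exactly when its image is epimorphic.

Finally, $\cA^J$ is a topos whenever $\cA$ is. In the proof of Theorem~\ref{thm:main}(2), replace $0$ by an initial object, and generators by generating families throughout. This gives (1), and (2) follows as in the linear flat case.
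\end{proof}

\end{document}
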